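\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\Wbar}{\overline{\mathscr W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Gap}{Gap}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Crit}{Crit}

\title{Annealed Wasserstein Gradient Descent-Ascent\\ Solves Min-Max Games without Convexity}
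\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
At a fixed temperature, Wasserstein gradient descent-ascent can cycle forever. We prove that the same single-timescale dynamics, started hot and cooled logarithmically, approach the set of mixed Nash equilibria of every smooth zero-sum game on a product of tori, from every initial condition. No convexity, averaging, reweighting or timescale separation between the players is used. When the equilibrium is unique, we identify the exact cooling threshold for stable convergence: it is the critical depth of the losses that the players face at equilibrium. The main step shows that the regularized equilibrium attracts a total variation ball whose radius is polynomial in the temperature, even when the spectral gap is exponentially small. The results hold for monotone multi-player games and give a global guarantee for the finite-particle, discrete-time algorithm.
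\end{abstract}

\section{Introduction}

Adversarial training, robust optimization and learning against strategic populations all lead to zero-sum games with continuous actions. Without convexity these games may have no pure equilibrium, and one looks for a mixed one. A natural method lets each player move a distribution of actions along its Wasserstein-2 gradient. For a payoff $f(z,x)$, a maximizing species $\rho$ and a minimizing species $\mu$, this gives
\begin{equation}\label{eq:gda}
\partial_t\rho=\Delta\rho-\beta\dv\Big(\rho\,\nabla_z\!\int f\dd\mu\Big),\qquad
\partial_t\mu=\Delta\mu+\beta\dv\Big(\mu\,\nabla_x\!\int f\dd\rho\Big),
\end{equation}
where $\beta$ is the inverse temperature. Up to a change of time, \eqref{eq:gda} is the descent-ascent flow of $\iint f\dd\rho\dd\mu-\beta^{-1}\int\rho\log\rho+\beta^{-1}\int\mu\log\mu$. It is the mean-field limit of noisy simultaneous gradient play \cite{DE}.

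Wang and Chizat \cite{WC24} asked whether \eqref{eq:gda} converges for all smooth $f$ on tori and all $\beta$. Conger, Hoffmann, Mazumdar and Ratliff \cite{CHMR} proved convergence for strongly concave-convex games in Euclidean space, and suggested this flow as a way to compute mixed equilibria over continuous action spaces. Mourrat and Pillaud-Vivien \cite{MPV} then found oscillating solutions, which also exist on the torus \cite{SSMC}. The known global guarantees for general games all change the algorithm.

We show that it is enough to lower the temperature slowly, which one must do in any case to remove the entropic bias. We replace $\beta$ by the classical schedule
\begin{equation}\label{eq:schedule}
\beta_t=\frac1c\log\Big(1+\frac t{t_0}\Big),\qquad c,t_0>0 .
\end{equation}
Let $c_*$ be the largest critical depth of a player's loss when the opponent plays an equilibrium strategy. If $c>c_*$ and $t_0$ is large, the duality gap of every solution tends to zero. If $c<c_*$ and the equilibrium is unique, mass freezes in a well and stable convergence is impossible. So the game can be cooled as fast as the equilibrium losses could be if they were known in advance. Cycles and energy barriers away from equilibrium do not affect the threshold.

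\subsection{Related Literature}

\paragraph{Coupled PDEs.}
Global convergence of \eqref{eq:gda} is known at high temperature and under strong displacement convexity-concavity or monotonicity \cite{CMWW,CHMR,CHMR2}. For general payoffs, local exponential stability at each fixed $\beta$ was proved by Seo, Shin, Monmarch\'e and Choi \cite{SSMC}, who also treat particles started near equilibrium, and by Wang and Chizat \cite{WC26}. These are the closest results to ours. We use the observation of \cite{WC26} that monotonicity makes the linearized flow dissipative in a weighted $H^{-1}$ space; for gradient flows it goes back to Tamura \cite{Tam}. Local stability already suggests that some very slow schedule should work. To reach the threshold $c_*$ we need a basin of attraction that does not shrink with the spectral gap.

\paragraph{Modified Dynamics.}
Global guarantees are available with timescale separation \cite{AL,Lu}, with time-averaged gradients \cite{Kim,LM}, and for time averages of dynamics with reweighting \cite{DE}. Lu \cite{Lu} and Lu and Monmarch\'e \cite{LM} anneal their modified dynamics and obtain a duality gap of order $\log\log t/\log t$, as Chizat \cite{Chi} did for convex minimization. These proofs use a log-Sobolev inequality valid for all regularized best responses. For instance, \cite{LM} requires $c\ge12\|f\|_\infty$. In comparison, $c_*\le2\|f\|_\infty$, and $c_*=0$ when the equilibrium losses are constant or have a single well.

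\paragraph{Simulated Annealing and Game Theory.}
For minimization, the critical cooling constant is due to Hajek \cite{Haj} and to Holley, Kusuoka and Stroock \cite{HKS}. Trapping in deep wells is part of Freidlin--Wentzell theory \cite{FW}; we prove the version we need, with a time-dependent perturbation and an arbitrary smooth potential. Following the regularized equilibria from high to low temperature is a classical homotopy method for finite games \cite{MP,Tur}.

\subsection{Contributions}
\begin{enumerate}
\item We prove global last-iterate convergence of annealed single-timescale descent-ascent, and we determine its cooling threshold (Theorem~\ref{thm:main}).
\item We prove that the basin of attraction, and the size of the drift errors that the flow tolerates, are polynomial in $1/\beta$ (Theorem~\ref{thm:basin}). Both radii are independent of the spectral gap.
\item We give a global guarantee for the particle algorithm, with a cost governed by the spectral gaps of the regularized equilibria alone (Theorem~\ref{thm:particles}).
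\end{enumerate}

\subsection{Paper Structure}
Section~\ref{sec:prelim} fixes notation and lists the results we quote. Section~\ref{sec:results} states the main theorems, and Section~\ref{sec:app} applies them to the particle algorithm. Sections~\ref{sec:basin}--\ref{sec:threshold} contain the main proofs. Appendix~\ref{sec:particles} proves the results of Section~\ref{sec:app}, and Appendix~\ref{sec:aux} proves two auxiliary lemmas.

\section{Preliminaries}\label{sec:prelim}

Player $i\in\{1,\dots,n\}$ acts in the unit torus $X_i=\T^{d_i}$. Let $d=\max_id_i$ and let $X$ be the disjoint union of the $X_i$. The set $\cP$ of strategy profiles consists of the nonnegative measures on $X$ with mass one on each $X_i$. A signed measure is \emph{balanced} if it has mass zero on each $X_i$. We identify measures with their densities. We write $\|\cdot\|$ for the total variation norm, $\langle\phi,\sigma\rangle=\int\phi\dd\sigma$, and $\Wbar$ for the joint Wasserstein-2 metric on $\cP$, which metrizes weak convergence.

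A game is given by a kernel $k$ on $X\times X$. The loss of the action $x$ against the profile $\gamma$ is $K\gamma(x)=\int k(x,y)\dd\gamma(y)$. We study
\begin{equation}\label{eq:flow}
\partial_t\gamma=\Delta\gamma+\dv\big(\gamma\,(\beta_t\nabla K\gamma+w_t)\big).
\end{equation}
The schedule $\beta_t\ge0$ is continuous, nondecreasing and piecewise $C^1$. The vector field $w_t$ is an error term, and it is zero unless stated otherwise. It is smooth in $x$, and it and its $x$-derivatives are bounded and piecewise continuous on bounded time intervals. For smooth $k$, each $\gamma_0\in\cP$ has a unique solution, which is smooth in $x$ and positive for $t>0$, by standard McKean--Vlasov and parabolic theory \cite{Szn}. Unless we say otherwise, $C$ denotes a constant that depends only on the game.

\begin{definition}[Equilibria]
The \emph{gap} of $\gamma\in\cP$ is $\Gap(\gamma)=\langle K\gamma,\gamma\rangle-\sum_i\min_{X_i}K\gamma$. A \emph{Nash equilibrium} is a profile with zero gap. A \emph{regularized equilibrium} is a profile $\pi_\beta$ proportional to $e^{-\beta K\pi_\beta}$ on each $X_i$.
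\end{definition}

The spectral gap of a probability density $\nu$ is the largest $\lambda$ such that $\lambda\operatorname{Var}_\nu(\phi)\le\int|\nabla\phi|^2\dd\nu$ for all smooth $\phi$. We let $\lambda(\beta)$ be the minimum of $1$ and the spectral gaps of the $n$ components of $\pi_\beta$, and we set $\underline\lambda(\beta)=\inf_{[0,\beta]}\lambda$. Note that $\lambda(0)=1$.

\begin{definition}[Critical Depth]
For a smooth function $V$ on a torus, let $E(x,y)$ be the infimum, over paths from $x$ to $y$, of the maximum of $V$ along the path. Set
\[
\depth(V)=\max_{x,y}\big(E(x,y)-V(x)-V(y)\big)+\min V .
\]
The critical depth $c_*$ of the game is the supremum of $\depth(K\gamma_*|_{X_i})$ over all players $i$ and all Nash equilibria $\gamma_*$.
\end{definition}

We quote four classical results, each on a single torus.
\begin{enumerate}
\item[(F1)] If the ratio of two probability densities lies in $[a,a']$, their spectral gaps differ by a factor of at most $a'/a$ (Holley--Stroock perturbation; see \cite{BGL}).
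\item[(F2)] For smooth $V$, the spectral gap of the density proportional to $e^{-\beta V}$ is $e^{-\beta(\depth(V)+o(1))}$ as $\beta\to\infty$ \cite{HKS}.
\item[(F3)] For $q\ge2$, a symmetric Markov semigroup $e^{sL}$ is analytic and contractive on $L^q$ in the sector $|\arg s|\le1/q$ \cite[Ch.~III]{Ste}, \cite[Thm.~1.4.2]{Dav}. By Cauchy's formula, $\|Le^{sL}\|_{q\to q}\le Cq/s$ with an absolute constant.
\item[(F4)] Let $\nu\ge0$ solve $\partial_t\nu=\Delta\nu+\dv(\nu v)$ on $\T^d$ for $t>0$, and let $0<\ell\le1/8$. If $|v|\le1/\ell$, then $\|\nu_t\|_\infty\le Ct^{-d/2}\|\nu_0\|$ for $t\le\ell^2$ \cite{Aro}. If $|v|\le1/\ell$ on the ball $B(x,3\ell)$, then $\nu_t(x)\le C\nu_{t+\ell^2}(x')$ for $|x-x'|\le\ell$ and $t\ge\ell^2$ \cite{AS}. Both constants depend only on $d$.
\end{enumerate}

\section{Main Results}\label{sec:results}

\subsection{Assumptions}
The following assumption is in force throughout.

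\begin{assumption}\label{ass}
The kernel $k$ is $C^\infty$, and $\langle K\sigma,\sigma\rangle\ge0$ for every balanced measure $\sigma$.
\end{assumption}

Every smooth two-player zero-sum game satisfies it. For $z\in X_1$ and $x\in X_2$, take $k(z,x)=-f(z,x)$ and $k(x,z)=f(z,x)$, and let $k$ vanish on $X_i\times X_i$. Then $\langle K\sigma,\sigma\rangle=0$, equation \eqref{eq:flow} is \eqref{eq:gda}, and $\Gap$ is the duality gap. As in \cite{CHMR}, one may add external potentials, which here are arbitrary smooth functions, and self-interaction kernels, which here must be positive semidefinite. The pairwise zero-sum games of \cite{LM} are also included when their losses are smooth.

\begin{lemma}[Regularized Equilibria]\label{lem:path}
For each $\beta\ge0$ there is a unique $\pi_\beta$, and the following hold.
\begin{enumerate}
\item[(a)] $\|\pi_\beta-\pi_{\beta'}\|\le C|\beta-\beta'|$ and $|\log\lambda(\beta)-\log\lambda(\beta')|\le C(1+\beta)|\beta-\beta'|$.
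\item[(b)] $\Gap(\pi_\beta)\le C\log(2+\beta)/\beta$ for $\beta>0$.
\item[(c)] $\lambda(\beta)\ge e^{-C\beta}$, and $\lambda(\beta)\ge e^{-(c_*+o(1))\beta}$ as $\beta\to\infty$.
\end{enumerate}
\end{lemma}
The proof is in Appendix~\ref{sec:aux}.

\subsection{The Annealed Setting}

\begin{definition}[Stable Convergence]\label{def:stable}
Suppose the game has a unique Nash equilibrium $\gamma_*$. The dynamics \eqref{eq:flow} with schedule \eqref{eq:schedule} \emph{converge stably} if there is $p>0$ with the following property. For every $\eps>0$ and all sufficiently large $s$, each solution on $[s,\infty)$ with $\|\gamma_s-\pi_{\beta_s}\|\le\beta_s^{-p}$ stays within $\Wbar$-distance $\eps$ of $\gamma_*$ and converges to $\gamma_*$.
\end{definition}

\begin{theorem}[Global Convergence and Cooling Threshold]\label{thm:main}
Consider \eqref{eq:flow} with the schedule \eqref{eq:schedule}.
\begin{enumerate}
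\item[(a)] Let $c>c_*$ and let $t_0$ be large enough, depending only on $c$ and the game. Then for every $a<1-c_*/c$, uniformly over $\gamma_0\in\cP$,
\[
\|\gamma_t-\pi_{\beta_t}\|=O(t^{-a}),\qquad \Gap(\gamma_t)=O\Big(\frac{\log\log t}{\log t}\Big)\qquad\text{as }t\to\infty.
\]
In particular, every limit point of $\gamma_t$ is a Nash equilibrium.
\item[(b)] Suppose the Nash equilibrium $\gamma_*$ is unique. For any $t_0$, the dynamics converge stably if $c>c_*$, and they do not converge stably if $c<c_*$.
\item[(c)] Suppose in addition that $K\gamma_*$ has a single minimizer on each $X_i$. If $c<c_*$, then no solution converges to $\gamma_*$, for any $t_0$.
\end{enumerate}
\end{theorem}

\subsection{Basin of Attraction and General Schedules}
The convergence statements follow from the next two theorems. In both,
\[
Q(\beta)=C_1(2+\beta)^{4d+7},
\]
where $C_1$ is any sufficiently large constant, depending only on the game.

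\begin{theorem}[Polynomial Basin]\label{thm:basin}
Let $\beta_t\equiv\beta$ and $\|w_t\|_\infty\le\eta$ on $[0,T]$. Set $\delta=\|\gamma_0-\pi_\beta\|$ and $Q=Q(\beta)$. If $\beta\delta+\eta\le1/Q$, then
\[
\|\gamma_t-\pi_\beta\|\le Q\big(\delta e^{-\lambda(\beta)t/Q}+\eta\big)\qquad\text{for all }t\in[0,T].
\]
\end{theorem}

The spectral gap appears only in the rate. A drift error may act for an exponentially long time before the flow relaxes, and still it is amplified by only a polynomial factor. The reason is that a slow mode feels the drift only at its bottleneck, where there is correspondingly little mass. Lemma~\ref{lem:flux} makes this precise without any description of the wells.

\begin{theorem}[Tracking]\label{thm:track}
Let $\delta_0=\|\gamma_0-\pi_{\beta_0}\|$. Suppose that $2Q(\beta_0)\beta_0\delta_0\le1$, which always holds if $\beta_0=0$, and that
\[
\eps_t:=Q(\beta_t)^7\Big(\frac{\dot\beta_t}{\lambda(\beta_t)}+\|w_t\|_\infty\Big)\le1\qquad\text{on }[0,T].
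\]
Set $t_1=8Q(\beta_0)^2/\lambda(\beta_0)$ and $\bar\eps_t=\sup\{\eps_s:s\le t,\ \beta_s\ge\beta_t-1\}$. Then for $t\in[0,T]$,
\[
\|\gamma_t-\pi_{\beta_t}\|\le
\begin{cases}
Q(\beta_0)\delta_0+Q(\beta_0)^{-3},&t\le t_1,\\[2pt]
\frac12Q(\beta_t)^{-2}\big(e^{-Q(\beta_t)}+\bar\eps_t\big),&t\ge t_1 .
\end{cases}
\]
\end{theorem}

Applying Theorem~\ref{thm:track} up to time $T$ and Theorem~\ref{thm:basin} afterwards shows that a finite initial cooling phase restores the convergence asked for in \cite{WC24}.

\begin{corollary}[Fixed Target Temperature]
Let $\beta\ge1$, $T\ge\beta Q(\beta)^7/\underline\lambda(\beta)$ and $\beta_t=\beta\min\{t/T,1\}$. Then every solution satisfies $\|\gamma_t-\pi_\beta\|\le e^{-\lambda(\beta)(t-T)/Q(\beta)}$ for $t\ge T$.
\end{corollary}

\begin{remark}[Scope]
The action spaces are compact, and the degree of $Q$ grows with the dimension. We do not treat $c=c_*$. For $c<c_*$, outside the setting of Theorem~\ref{thm:main}(c), particular solutions may still converge, for instance by symmetry. This is why part (b) is stated in terms of stability.
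\end{remark}

\section{Application: Computing Mixed Nash Equilibria}\label{sec:app}

Give each player $N$ particles, with arbitrary initial positions. Let $\gamma^N_l=N^{-1}\sum_{a=1}^{nN}\delta_{x^a_l}\in\cP$ be their empirical measure after $l$ steps. All particles are updated at once, with the same step size $h$:
\begin{equation}\label{eq:algo}
x^a_{l+1}=x^a_l-h\beta_{lh}\nabla K\gamma^N_l(x^a_l)+\sqrt{2h}\,\xi^a_l .
\end{equation}
Here the $\xi^a_l$ are independent standard Gaussian vectors.

\begin{theorem}[Particle Algorithm]\label{thm:particles}
There is $p$, depending only on $d$, such that the following holds. Let $\beta\ge2$, $T\ge2\beta Q(\beta)^7/\underline\lambda(\beta)$, $\beta_t=\beta t/T$ and $h=T/M$ with $M$ an integer. Then
\[
\E\,\Gap(\gamma^N_M)\le C\,\frac{\log\beta}\beta+C\beta^p\,T\big(N^{-1/2}+h\big).
\]
\end{theorem}

An expected gap of order $\log\beta/\beta$ therefore needs $\operatorname{poly}(\beta)\,\underline\lambda(\beta)^{-6}\le e^{(6c_*+o(1))\beta}$ gradient evaluations. The cost is much smaller when the equilibrium is fully mixed, although best responses away from equilibrium can still have exponentially small spectral gaps.

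\begin{corollary}[Fully Mixed Equilibria]\label{cor:mixed}
Suppose some Nash equilibrium has a density bounded above and below by positive constants. As $\eps\to0$, the algorithm \eqref{eq:algo} reaches expected gap $\eps$ with at most $\exp(\eps^{-o(1)})$ gradient evaluations. This improves to $\exp(C\log^d(1/\eps))$ if $k$ is real analytic, and to $\eps^{-C}$ if $K$ has finite rank.
\end{corollary}

These bounds describe gradient play. They are not meant to compete with grid methods in low dimension.

\section{Polynomial Basin (Proof of Theorem~\ref{thm:basin})}\label{sec:basin}

Fix $\beta$ and write $b=2+\beta$, $\pi=\pi_\beta$, $\lambda=\lambda(\beta)$ and $U=\beta K\pi$. Each derivative of $U$ is bounded by a constant times $b$, and $e^{-Cb}\le\pi\le e^{Cb}$. In this section $\|\cdot\|_q$ is the norm of $L^q(\pi)$, and $\Pi$ takes the $\pi$-mean on each $X_i$. Define
\[
DF=\pi^{-1}\dv(\pi F),\qquad L=D\nabla,\qquad Bu=\beta(I-\Pi)K(u\pi),\qquad A=L(I+B).
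\]
We work on $H=\{u\in L^2(\pi):\Pi u=0\}$. The operator $A$ is the linearization of \eqref{eq:flow} in the variable $u=\gamma/\pi-1$. We have $\|Bu\|_{C^2}\le Cb\|u\|_2$, so $A$ is a bounded perturbation of $L$. Let $P_s=e^{sL}$ and $S_s=e^{sA}$. Operator norms involving $D$ are taken over smooth vector fields.

\subsection{Functional Inequalities}

The next lemma is a continuous analogue of the fact that a unit electrical flow carries at most unit current through any edge, whatever the conductances are. A related bound for Markov chains is in \cite{OC}. The proof uses the truncation method of Boccardo and Gallou\"et \cite{BG}.

\begin{lemma}[Flux Inequality]\label{lem:flux}
Every smooth $g$ satisfies $\|\nabla g\|_1\le Cb^{d-1}\|Lg\|_1$. Consequently, for every smooth vector field $F$, the solution $g\in H$ of $Lg=DF$ satisfies $\|g\|_\infty\le Cb^{d-1}\|F\|_\infty$.
\end{lemma}

\begin{proof}
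It suffices to work on one torus, whose dimension we may call $d$. Assume $J=\|Lg\|_1>0$, since otherwise $g$ is constant. Testing $Lg$ against the truncation of $g-a$ at the levels $\pm r$ gives
\begin{equation}\label{eq:trunc}
\int_{\{|g-a|<r\}}|\nabla g|^2\dd\pi\le rJ\qquad\text{for all }a\in\mathbb R,\ r>0 .
\end{equation}
Divide the torus into cubes of side $\ell=1/\lceil b\rceil$. On such a cube $\cC=x_0+\ell[0,1]^d$ we have $\pi_\cC\le\pi\le C\pi_\cC$, where $\pi_\cC=\min_\cC\pi$. Let $a$ be a Lebesgue median of $g$ on $\cC$, and set
\[
G(y)=J^{-1}\pi_\cC\,\ell^{d-2}\big(g(x_0+\ell y)-a\big),\qquad y\in[0,1]^d .
\]
Then \eqref{eq:trunc} gives $\int_{\{|G|<r\}}|\nabla G|^2\dd y\le r$ for all $r>0$.

Fix $q>2$ such that $H^1([0,1]^d)$ embeds in $L^q$. The truncation of $G$ at $\pm r$ has median zero, so the Sobolev--Poincar\'e inequality yields $r\,|\{|G|\ge r\}|^{1/q}\le Cr^{1/2}$. Apply the Cauchy--Schwarz inequality on $\{|G|<1\}$ and on each set $\{2^j\le|G|<2^{j+1}\}$:
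\[
\int|\nabla G|\dd y\le1+C\sum_{j\ge0}2^{j/2}\,2^{-jq/4}\le C .
\]
Undoing the scaling gives $\int_\cC|\nabla g|\dd\pi\le CJ\ell$. Summing over the $\ell^{-d}$ cubes proves the first claim.

For the second claim, let $\phi$ be smooth and solve $L\psi=\phi-\Pi\phi$. Then
\[
\int g\phi\dd\pi=\int\psi\,DF\dd\pi=-\int\nabla\psi\cdot F\dd\pi\le Cb^{d-1}\|F\|_\infty\|\phi\|_1 .\qedhere
\]
\end{proof}

\begin{lemma}[Linearized Game]\label{lem:sector}
For smooth $g\in H$ and $s>0$, we have $\|S_sLg\|_2\le Cb\,s^{-1}e^{-\lambda s/2}\|g\|_2$.
\end{lemma}

\begin{proof}
Complexify $H$. Let $G=(-L)^{-1}$, so that $0\le G\le1/\lambda$, and let $M=1+\|B\|_{2\to2}\le Cb$. Then $z-A=-L\,\mathcal T(z)$ with $\mathcal T(z)=zG+I+B$. Consider the region
\[
\Sigma=\{z:\operatorname{Re}z\ge-\lambda/2-|\operatorname{Im}z|/(8M)\}.
\]
For a unit vector $u$, the inner product of $\mathcal T(z)u$ with $u$ has the form $za+\zeta$, where $0\le a\le1/\lambda$ and $|\zeta|\le M$. Assumption~\ref{ass} gives $\operatorname{Re}\zeta\ge1$. Let $z\in\Sigma$. If $a|\operatorname{Im}z|\le2M$, then $\operatorname{Re}(za+\zeta)\ge1/4$. Otherwise $|\operatorname{Im}(za+\zeta)|\ge M\ge1$. By the Lax--Milgram theorem, $\|\mathcal T(z)^{-1}\|_{2\to2}\le4$ on $\Sigma$.

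Hence $\Sigma$ lies in the resolvent set of $A$, and $(z-A)^{-1}Lg=-\mathcal T(z)^{-1}g$. Also, $z(z-A)^{-1}=I-\mathcal T(z)^{-1}(I+B)$ is bounded on $\Sigma$. We may therefore write $S_s$ as the Dunford integral over $\partial\Sigma$, which gives
\[
\|S_sLg\|_2\le C\|g\|_2\int_0^\infty e^{-\lambda s/2-ys/(8M)}\dd y\le CMs^{-1}e^{-\lambda s/2}\|g\|_2 .\qedhere
\]
\end{proof}

\begin{proposition}[Linear Response]\label{prop:response}
Let $\omega=\lambda/(3b)$. Then $\int_0^\infty e^{\omega s}\|S_sD\|_{\infty\to\infty}\dd s\le Cb^{2d+3}$.
\end{proposition}

\begin{proof}
\emph{Short times.} Let $\tau=\tau_0b^{-2}$, where $\tau_0>0$ is a small constant depending on the game. The function $u_s=S_sDF$ solves
\[
\partial_su=\Delta u-\dv(u\nabla U)+u\Delta U+LBu,\qquad u_0=\dv F-\nabla U\cdot F .
\]
We have $\|u\Delta U+LBu\|_\infty\le Cb^2\|u\|_\infty$ and $\|e^{s\Delta}\dv\|_{\infty\to\infty}\le Cs^{-1/2}$. By Duhamel's formula, $Y=\sup_{s\le3\tau}s^{1/2}\|u_s\|_\infty$ satisfies $Y\le C\|F\|_\infty+C(\tau_0^{1/2}+\tau_0)Y$. The same holds with $B$ replaced by $0$. For small $\tau_0$ we obtain
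\begin{equation}\label{eq:short}
\|P_sD\|_{\infty\to\infty}+\|S_sD\|_{\infty\to\infty}\le Cs^{-1/2}\qquad\text{for }s\le3\tau .
\end{equation}

\emph{Long times.} Let $s\ge3\tau$. Write $DF=Lg$ as in Lemma~\ref{lem:flux}, and factor $P_sLg=P_{s/3}\,P_{s/3}\,LP_{s/3}g$. We estimate the three factors using the Lebesgue exponent $b$.
\begin{itemize}
\item By (F3), $\|LP_{s/3}\|_{b\to b}\le Cb/s$.
\item Riesz--Thorin interpolation between $L^2$ and $L^\infty$ gives $\|P_{s/3}-\Pi\|_{b\to b}\le2e^{-2\omega s}$.
\item By (F4), the kernel of $P_\tau$ with respect to $\pi$ is at most $e^{Cb}$. Jensen's inequality then gives $\|P_{s/3}\|_{b\to\infty}\le\|P_\tau\|_{b\to\infty}\le C$.
\end{itemize}
Together with Lemmas~\ref{lem:flux} and \ref{lem:sector}, this shows that
\[
\|P_sD\|_{\infty\to\infty}+\|S_sD\|_{\infty\to2}\le Cb^d\,s^{-1}e^{-2\omega s}\qquad\text{for }s\ge3\tau .
\]
Since $\lambda\ge e^{-Cb}$, we have $\int_{3\tau}^\infty s^{-1}e^{-\omega s}\dd s\le1+\log(1/(\omega\tau))\le Cb$. With \eqref{eq:short}, it follows that
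\begin{equation}\label{eq:two}
\int_0^\infty e^{\omega s}\big(\|P_sD\|_{\infty\to\infty}+\|S_sD\|_{\infty\to2}\big)\dd s\le Cb^{d+1}.
\end{equation}

\emph{Conclusion.} Since $A=L+D\nabla B$, we have
\[
S_sDF=P_sDF+\int_0^sP_{s-r}D\,(\nabla BS_rDF)\dd r .
\]
Multiply by $e^{\omega s}$, integrate, and use $\|\nabla B\|_{2\to\infty}\le Cb$ and \eqref{eq:two}. This gives the bound $Cb^{d+1}+Cb^{2d+3}$.
\end{proof}

\subsection{The Nonlinear Estimate}

\begin{proof}[Proof of Theorem~\ref{thm:basin}]
Regard the drift $v_t=\beta\nabla K\gamma_t+w_t$ as given. It is bounded by $Cb$. Let $m_t$ and $\sigma_t$ solve the linear equation $\partial_t\nu=\Delta\nu+\dv(\nu v)$ with initial data $\pi$ and $\gamma_0-\pi$. Then $\gamma_t=m_t+\sigma_t$, the measure $\sigma_t$ is balanced, and $\|\sigma_t\|\le\delta$. Write $m_t=(1+u_t)\pi$ and $y_t=\beta\nabla K\sigma_t+w_t$. Since $v-\nabla U=\nabla Bu+y$,
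\[
\partial_tu=Au+D\big(u\nabla Bu+(1+u)y\big),\qquad u_0=0 .
\]
Let $\Lambda=Cb^{2d+3}\ge1$ be the bound in Proposition~\ref{prop:response}. Fix $C_2\ge1$ such that $\|\nabla Bu\|_\infty\le C_2b\|u\|_\infty$ and $\|y_t\|_\infty\le C_2(\beta\|\sigma_t\|+\eta)$. Put $r_0=1/(2C_2b\Lambda)\le1/2$.

\emph{Step 1: $u$ stays small.} As long as $\|u\|_\infty\le r_0$, Duhamel's formula gives
\begin{equation}\label{eq:volterra}
\|u_t\|_\infty\le\int_0^t\|S_{t-s}D\|_{\infty\to\infty}\Big(\frac{\|u_s\|_\infty}{2\Lambda}+2\|y_s\|_\infty\Big)\dd s .
\end{equation}
Hence $\sup\|u\|_\infty\le4C_2\Lambda(\beta\delta+\eta)$ on that interval. This is at most $r_0/2$ if $Q\ge16C_2^2b\Lambda^2$, which holds for large $C_1$. By continuity, $\|u_t\|_\infty\le r_0$ on all of $[0,T]$.

\emph{Step 2: $\sigma$ decays.} By Step 1 and (F1), each component of $m_t$ has spectral gap at least $\lambda/3$. Since $m$ and $\sigma$ solve the same linear equation,
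\[
\frac{\mathrm d}{\mathrm dt}\int\frac{\sigma_t^2}{m_t}=-2\int\Big|\nabla\frac{\sigma_t}{m_t}\Big|^2m_t\le-\frac{2\lambda}3\int\frac{\sigma_t^2}{m_t}.
\]
By (F4), $\int\sigma_\tau^2/m_\tau\le e^{Cb}\delta^2$. Therefore $\|\sigma_t\|\le\delta\min\{1,e^{C_3b-\lambda t/3}\}$ for some $C_3\ge1$. The inequality $\min\{1,x\}\le x^{1/(C_3b)}$ now gives
\[
\|\sigma_t\|\le3\delta e^{-\omega't},\qquad\omega'=\omega/C_3 .
\]

\emph{Step 3: conclusion.} Let $\vartheta(t)=\beta\delta e^{-\omega't}+\eta$. If $\vartheta\equiv0$, then $u\equiv0$ by Step 1. Otherwise, note that $\|y_s\|_\infty\le3C_2\vartheta(s)$ and that $\vartheta(s)\le e^{\omega(t-s)}\vartheta(t)$ for $s\le t$. By \eqref{eq:volterra}, the quantity $Z=\sup_{t\le T}\|u_t\|_\infty/\vartheta(t)$ satisfies $Z\le Z/2+6C_2\Lambda$. In both cases
\[
\|\gamma_t-\pi\|\le n\|u_t\|_\infty+\|\sigma_t\|\le12nC_2\Lambda\,\vartheta(t)+3\delta e^{-\omega't},
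\]
which implies the theorem for all large $C_1$.
\end{proof}

\section{Slow Cooling (Proof of Theorem~\ref{thm:track})}\label{sec:track}

The constants $C$ in this section do not depend on $C_1$. By Lemma~\ref{lem:path}(a), we may take $C_1$ so large that $0\le\beta'-\beta\le1/Q(\beta)$ implies $\lambda(\beta')\le2\lambda(\beta)$ and $Q(\beta')\le2Q(\beta)$. Define $s_0=0$ and $s_{j+1}=s_j+8Q_j^2/\lambda_j$, where
\[
Q_j=Q(\beta_{s_j}),\qquad\lambda_j=\lambda(\beta_{s_j}),\qquad\delta_j=\|\gamma_{s_j}-\pi_{\beta_{s_j}}\| .
\]
Then $s_1=t_1$ and $s_j\to\infty$.

Let $t\in[s_j,s_{j+1}]$ with $t\le T$, and put $a=\sup_{[s_j,t]}\eps\le1$. Until $\beta$ has grown by $1/Q_j$, its derivative is at most $2a\lambda_jQ_j^{-7}$. By continuity,
\[
\beta_t-\beta_{s_j}\le16aQ_j^{-5}.
\]
So on $[s_j,t]$ the curve $\gamma$ solves \eqref{eq:flow} with the constant inverse temperature $\beta_{s_j}$ and an error term of size at most $CaQ_j^{-5}\le1/(2Q_j)$.

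Assume that $2Q_j\beta_{s_j}\delta_j\le1$, which is true for $j=0$. Theorem~\ref{thm:basin} and Lemma~\ref{lem:path}(a) give
\begin{equation}\label{eq:window}
\|\gamma_t-\pi_{\beta_t}\|\le Q_j\delta_je^{-\lambda_j(t-s_j)/Q_j}+CaQ_j^{-4}.
\end{equation}
Since $\delta_j\le2n$, taking $t=s_{j+1}$ yields
\begin{equation}\label{eq:next}
\delta_{j+1}\le2nQ_je^{-8Q_j}+CQ_j^{-4}\sup_{[s_j,s_{j+1}]}\eps\le Q_j^{-3}.
\end{equation}
As $\beta_{s_{j+1}}\le Q_{j+1}\le2Q_j$, the assumption holds for $j+1$, and so for all $j$.

For $t\le t_1$, the theorem is \eqref{eq:window} with $j=0$. For $t\in[s_{j+1},s_{j+2}]$ we have $\beta_t-\beta_{s_j}\le32Q_j^{-5}\le1/Q_j$, so that $Q(\beta_t)\le2Q_j$ and $\sup_{[s_j,t]}\eps\le\bar\eps_t$. Inserting \eqref{eq:next} into \eqref{eq:window} for the index $j+1$ gives
\[
\|\gamma_t-\pi_{\beta_t}\|\le4nQ_j^2e^{-8Q_j}+C\bar\eps_tQ_j^{-3}\le\frac{e^{-Q(\beta_t)}+\bar\eps_t}{2Q(\beta_t)^2}
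\]
for large $C_1$. \qed

\section{Cooling Threshold (Proof of Theorem~\ref{thm:main})}\label{sec:threshold}

We first show that a well deeper than $c$ traps mass forever. Fix the schedule \eqref{eq:schedule} and a smooth function $V$ on one torus. Let $[v,v']$, with $v<v'$, be an interval without critical values of $V$. Flowing along $-\nabla V$ shows that each component of $\{V<v'\}$ contains exactly one component of $\{V<v\}$. Call a component $\Omega$ of $\{V<v\}$ \emph{deep} if $\min_\Omega V<v-c$, and let $\Omega'$ be the component of $\{V<v'\}$ that contains it. We fix a deep $\Omega$ and consider probability measures solving
\begin{equation}\label{eq:tagged}
\partial_t\nu=\Delta\nu+\beta_t\dv(\nu\nabla V_t)\quad\text{for }t>s,\qquad\nu_s(\Omega)=1,\qquad\sup_{t\ge s}\|\nabla V_t-\nabla V\|_\infty\le\delta ,
\end{equation}
where $\nabla V_t$ has the regularity required of $w_t$. Constants in this section may depend on $V$, $v$, $v'$, $c$ and $t_0$.

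Write $\beta=\beta_s$ and $\tau=\beta^{-3/2}$. During $[s,s+\tau]$ the drift moves a particle by $O(\beta^{-1/2})$. So for each fixed neighbourhood $\mathcal O$ of $\overline\Omega$, the Gaussian tail bound gives $c_{\mathcal O}>0$ such that
\begin{equation}\label{eq:tail}
\nu_t(\mathcal O^c)\le\exp(-c_{\mathcal O}\beta^{3/2})\qquad\text{for }t\in[s,s+\tau],\ \delta\le1\text{ and large }s .
\end{equation}

\begin{proposition}[Occupation Bound]\label{prop:occ}
Let $\eps>0$. If $\delta$ is small enough and $s$ is large enough, every solution of \eqref{eq:tagged} satisfies
\[
\int_{s+\tau}^{2s}\nu_t(x)\dd t\le e^{\beta(v+\eps-V(x))}\qquad\text{for all }x .
\]
\end{proposition}

\begin{proof}
Suppose the bound fails along a sequence with $s\to\infty$ and $\delta\to0$. On $[s,2s]$ we have $\beta_t=\beta+O(1)$, so $\beta_t\nabla V_t=\beta(\nabla V+w_t)$ with $\theta:=\sup|w|\to0$. Redefine $\nu$ after time $2s$ by using the drift $\beta\nabla V$. The density
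\[
m=\int_{s+\tau}^\infty e^{-(t-s-\tau)/s}\,\nu_t\dd t
\]
is smooth and positive, with mass $s=e^{c\beta+O(1)}$. Put $R_\beta=V+\beta^{-1}\log m$. Integrating the equation in time gives
\begin{equation}\label{eq:m}
\beta\dv\big(m(\nabla R_\beta+\bar w)\big)=m/s-\nu_{s+\tau},\qquad|\bar w|\le\theta,
\end{equation}
where $\bar w(x)$ is a weighted time average of $w_t(x)$. It suffices to show that $\max R_\beta\le v+o(1)$ along a subsequence.

\emph{Step 1: compactness.} The Harnack inequality in (F4), integrated in time, gives $m(x)\le Cm(x')$ for $|x-x'|\le1/(C\beta)$. Hence $|R_\beta(x)-R_\beta(x')|\le C|x-x'|+C/\beta$. Since $m$ has mass $e^{c\beta+O(1)}$, a subsequence of $R_\beta$ converges uniformly to a Lipschitz function $R\le V+c$.

Fix $x$ and $a>|\nabla V(x)|$. Near $x$ the drift is eventually bounded by $a\beta$, so (F4) applies there with $\ell=1/(a\beta)$; note that $\ell^2\le\tau$ eventually. It follows that the local Lipschitz constant of $R$ at $x$ is at most $C|\nabla V(x)|$. By Lemma~\ref{lem:sard}, the compact set $R(\Crit V)$ has measure zero, where $\Crit V=\{\nabla V=0\}$.

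Suppose that $\max R>v$. Since $\Omega$ is deep, $R<v$ somewhere in $\Omega$. Hence $R$ takes every value $r\in(v,\max R)$. We will show that each such $r$ belongs to $R(\Crit V)$, which is a contradiction.

\emph{Step 2: an estimate near the level $r$.} Fix $\Theta\ge1$ and set
\[
\phi=e^{-\Theta\beta|R_\beta-r|},\qquad Z=\int\phi^2e^{-\beta V},\qquad J=e^{-\beta r}\int e^{-\Theta\beta(r-R_\beta)_+}\dd\nu_{s+\tau}.
\]
Test \eqref{eq:m} against $\Psi(R_\beta)$, where $\Psi(y)=\int_{-\infty}^ye^{-\beta y'-2\Theta\beta|y'-r|}\dd y'$. This function satisfies
\[
\Psi'(R_\beta)\,m=\phi^2e^{-\beta V},\qquad0\le\Psi(y)\le2\beta^{-1}e^{-\beta r-\Theta\beta(r-y)_+}.
\]
The term $m/s$ has a favourable sign. By Young's inequality, for $\beta\ge2$,
\[
\int|\nabla R_\beta|^2\phi^2e^{-\beta V}\le\theta^2Z+J .
\]
Integration by parts gives $\beta\int|\nabla V|^2\phi^2e^{-\beta V}=\int(\phi^2\Delta V+2\phi\nabla\phi\cdot\nabla V)e^{-\beta V}$. Since $|\nabla\phi|\le\Theta\beta\phi|\nabla R_\beta|$, we conclude that
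\begin{equation}\label{eq:hardy}
\frac1Z\int|\nabla V|^2\phi^2e^{-\beta V}\le\frac C\beta+4\Theta^2\Big(\theta^2+\frac JZ\Big).
\end{equation}

\emph{Step 3: $J/Z\to0$ if $\Theta$ is large.} By uniform convergence, $Z\ge e^{-\beta(V(x)+o(1))}$ for any $x$ with $R(x)=r$. If there is such an $x$ in $\overline\Omega$, then $V(x)\le v<r$, and the claim follows from $J\le e^{-\beta r}$. Otherwise $R<r$ on the connected compact set $\overline\Omega$. Then, for some $\eta>0$, we eventually have $R_\beta\le r-\eta$ on a fixed neighbourhood $\mathcal O$ of $\overline\Omega$. By \eqref{eq:tail},
\[
J\le e^{-\beta r}\big(e^{-\Theta\eta\beta}+e^{-c_{\mathcal O}\beta^{3/2}}\big),
\]
which is $o(Z)$ for large $\Theta$.

\emph{Step 4: conclusion.} By \eqref{eq:hardy}, any weak limit of the probability densities $\phi^2e^{-\beta V}/Z$ is supported on $\Crit V$. By Laplace's principle, it is also supported on the minimizers of $V+2\Theta|R-r|$. At these points $|R-r|\le(\max V-\min V)/(2\Theta)$. Letting $\Theta\to\infty$ gives $r\in R(\Crit V)$.
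\end{proof}

\begin{corollary}[Trapping]\label{cor:trap}
There are $\delta,\kappa>0$ such that, for large $s$, every solution of \eqref{eq:tagged} satisfies $\nu_t(\Omega')\ge1-s^{-\kappa}$ for all $t\ge s$.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop:occ} with $\eps=\min\{c/2,(v'-v)/3\}$. Choose a smooth cutoff $0\le\chi\le1$, supported in $\Omega'$ and equal to $1$ on $\Omega'\cap\{V\le v+2\eps\}$. On $[s,2s]$,
\[
\Big|\frac{\mathrm d}{\mathrm dt}\langle\chi,\nu_t\rangle\Big|\le C\beta\,\nu_t(\{V\ge v+2\eps\}).
\]
Use \eqref{eq:tail} up to time $s+\tau$ and the occupation bound afterwards. This gives $\nu_t(\Omega')\ge1-C\beta e^{-\eps\beta}$ on $[s,2s]$.

The occupation bound also provides a time $s'\in[3s/2,2s]$ at which $\nu_{s'}(\{V\ge v\})\le2e^{\eps\beta}/s\le Ce^{-\eps\beta}$. Since $\Omega'\cap\{V<v\}=\Omega$, we get $\nu_{s'}(\Omega)\ge1-C\beta e^{-\eps\beta}$. Now repeat the argument from time $s'$ with the normalized restriction of $\nu_{s'}$ to $\Omega$, using linearity and positivity. The starting times grow geometrically and $e^{-\eps\beta_s}\le Cs^{-\eps/c}$. So the total loss is at most $s^{-\eps/(2c)}$ for large $s$.
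\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Part (a).} We have $\beta_0=0$ and $\dot\beta_t=e^{-c\beta_t}/(ct_0)$. For $0<\kappa<c-c_*$, Lemma~\ref{lem:path}(c) gives $\eps_t\le C_{c,\kappa}e^{-\kappa\beta_t}/t_0$. Hence Theorem~\ref{thm:track} applies once $t_0$ is large. For each such $\kappa$ it gives
\[
\|\gamma_t-\pi_{\beta_t}\|=O(e^{-\kappa\beta_t})=O(t^{-\kappa/c}).
\]
The gap is Lipschitz in total variation and weakly continuous, so the other claims follow from Lemma~\ref{lem:path}(b).

\emph{Part (b), $c>c_*$.} Take $p=4d+9$, so that $Q(\beta)\beta^{1-p}\to0$. Since $\eps_t\to0$, Theorem~\ref{thm:track} applies from any large starting time $s$. It shows that $\|\gamma_t-\pi_{\beta_t}\|$ is uniformly small on $[s,\infty)$ and tends to zero. By Lemma~\ref{lem:path}(b) and uniqueness, $\pi_\beta\to\gamma_*$ weakly. This proves stable convergence.

\emph{Part (b), $c<c_*$.} Choose $i$ such that $V=K\gamma_*|_{X_i}$ has depth $c_*$, and let $z$ minimize $V$. Since $E(x,y)\le\max\{E(x,z),E(y,z)\}$, there is $x_0$ with $E(x_0,z)-V(x_0)=c_*$. By Sard's theorem, we can choose $[v,v']\subset(V(x_0)+c,V(x_0)+c_*)$ without critical values. Then $x_0$ and $z$ lie in different deep components of $\{V<v\}$. Let $\Omega_0$ be the one that contains $x_0$.

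There are finitely many deep components, because each contains a ball of a fixed radius. Outside them, $V\ge v-c>\min V$. As $K\pi_\beta\to K\gamma_*$ uniformly, the $\pi_{\beta_s}$-mass of this outside part of $X_i$ is $O(s^{-\kappa})$ for some $\kappa>0$.

Suppose the dynamics converge stably with exponent $p$, and put $\eta=\beta_s^{-p}/2$. For $y\in\{x_0,z\}$, start a solution at time $s$ from the profile that equals $(1-\eta)\pi_{\beta_s}+\eta\delta_y$ on $X_i$ and $\pi_{\beta_s}$ elsewhere. For large $s$, stability implies that $V_t=K\gamma_t|_{X_i}$ satisfies the last condition in \eqref{eq:tagged}. Apply Corollary~\ref{cor:trap} to the restriction of $\gamma_s$ to each deep component. After decreasing $\kappa$, we find
\[
\gamma_t(\Omega_0')=\gamma_s(\Omega_0)+O(s^{-\kappa})\qquad\text{for all }t\ge s .
\]
On $X_i$ the measure $\gamma_*$ is carried by the minimizers of $V$, so it does not charge $\partial\Omega_0'$. Letting $t\to\infty$ gives $\gamma_*(\Omega_0')=\gamma_s(\Omega_0)+O(s^{-\kappa})$ for both choices of $y$. But the two values of $\gamma_s(\Omega_0)$ differ by $\eta$, which is of order $(\log s)^{-p}$. This is a contradiction for large $s$.

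\emph{Part (c).} Keep the same notation. Now $\gamma_*=\delta_z$ on $X_i$, and $z\notin\overline{\Omega_0'}$. If some solution converged to $\gamma_*$, then Corollary~\ref{cor:trap} would apply from a large time $s$. It would give $\gamma_t(\Omega_0')\ge\gamma_s(\Omega_0)/2>0$ for all $t\ge s$, which contradicts the convergence.
\end{proof}

\appendix

\section{Particle Algorithm (Proofs of Theorem~\ref{thm:particles} and Corollary~\ref{cor:mixed})}\label{sec:particles}

\begin{proof}[Proof of Theorem~\ref{thm:particles}]
Let $b=2+\beta$. We may assume $h\le b^{-2}$, since the gap is bounded and we will take $p\ge2$. Fix an integer $r>d/2+4$, and let $|\cdot|_*$ be the norm of $H^{-r}(X)$. Then $\|\nabla K\sigma\|_\infty\le C|\sigma|_*$, and $\Gap$ is Lipschitz on $\cP$ for this norm.

Put $v_l=\beta_{lh}\nabla K\gamma_l^N$. Let $\bar\gamma$ start from $\gamma_0^N$ and solve $\partial_t\bar\gamma=\Delta\bar\gamma+\dv(\bar\gamma v_l)$ on each interval $[lh,(l+1)h]$. Denote the solution operator over that interval by $\Phi_l$. We will bound $e_l=\gamma_l^N-\bar\gamma_{lh}$, and then apply Theorem~\ref{thm:track} to each realization of $\bar\gamma$.

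\emph{Step 1: propagators.} A solution of the dual equation $\partial_s\phi=\Delta\phi-v_l\cdot\nabla\phi$ satisfies
\[
\frac{\mathrm d}{\mathrm ds}\|\phi\|_{H^r}^2\le-\|\nabla\phi\|_{H^r}^2+Cb^2\|\phi\|_{H^r}^2\le-\|\phi\|_{H^r}^2+Cb^{2r+2}\|\phi\|_\infty^2,
\]
where the second inequality is interpolation. The first inequality shows that $\Phi_l$ has norm at most $e^{Cb^2h}$ on $H^{-r}$. The second, together with the maximum principle and $H^r\subset L^\infty$, shows that any product of consecutive $\Phi_l$ has norm at most $Cb^{r+1}$.

\emph{Step 2: one step.} Let $\E_l$ be the expectation given the first $l$ steps. Then $e_{l+1}=\Phi_le_l+\zeta_l+\varrho_l$, where
\[
\zeta_l=\gamma_{l+1}^N-\E_l\gamma_{l+1}^N,\qquad\varrho_l=\E_l\gamma_{l+1}^N-\Phi_l\gamma_l^N .
\]
The particles move conditionally independently, and $x\mapsto\delta_x$ is Lipschitz into $H^{-r}$. Hence $\E_l|\zeta_l|_*^2\le Ch/N$. On a test function $\phi\in H^r\subset C^4$, both the Euler step and the exact step equal $\phi+h(\Delta\phi-v_l\cdot\nabla\phi)$ up to $Cb^2h^2\|\phi\|_{C^4}$. Hence $|\varrho_l|_*\le Cb^2h^2$.

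\emph{Step 3: blocks.} Group the steps into at most $3b^2T$ blocks of at most $l_*=\lfloor b^{-2}/h\rfloor$ steps. Within a block, number the steps from $0$, and let $I_l$ solve the recursion for $e_l$ with $I_0=0$. Then
\[
\E_l|I_{l+1}|_*^2\le(1+Cb^2h)|I_l|_*^2+\varsigma,\qquad\varsigma=C(b^2h^3+h/N).
\]
So $(1+Cb^2h)^{-l}|I_l|_*^2+\varsigma(l_*-l)$ is a nonnegative supermartingale. Its maximal inequality gives $\mathbb P(\max_l|I_l|_*>x)\le C(h^2+N^{-1})/x^2$, and therefore $\E\max_l|I_l|_*\le C(h+N^{-1/2})$.

By linearity, $e_l$ is the sum of the current value of $I$ and of the final values of $I$ from earlier blocks, each propagated by a product of the $\Phi$'s. Step 1 gives
\[
\E\max_{l\le M}|e_l|_*\le Cb^{r+3}T(h+N^{-1/2}).
\]

\emph{Step 4: conclusion.} The curve $\bar\gamma$ solves \eqref{eq:flow} with $w_t=v_l-\beta_t\nabla K\bar\gamma_t$ on $[lh,(l+1)h)$. Since $\dot\beta_t\le1$ and $\|\partial_t\nabla K\bar\gamma_t\|_\infty\le Cb$,
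\[
\|w_t\|_\infty\le Y:=C\big(b\max_l|e_l|_*+b^2h\big).
\]
On the event $\{2Q(\beta)^7Y\le1\}$, Theorem~\ref{thm:track} gives $\|\bar\gamma_T-\pi_\beta\|\le Q(\beta)^{-2}$. There we obtain $\Gap(\gamma_M^N)\le C\log\beta/\beta+CY$. The complementary event has probability at most $2Q(\beta)^7\E Y$. The theorem follows with $p=7(4d+7)+r+4$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mixed}]
Let $\gamma_*$ be the given equilibrium and put $U=-\log\pi_\beta$. Both $K\gamma_*$ and $U-\beta K\pi_\beta$ are constant on each $X_i$. Assumption~\ref{ass} therefore gives $\langle U,\gamma_*\rangle\le\langle U,\pi_\beta\rangle\le0$. The negative part of $U$ is at most $e^{-U}=\pi_\beta$. With the bounds on the density of $\gamma_*$, we get $\int|U|\dd x\le C$.

On each torus, the nonzero Fourier modes then satisfy $|\widehat U(\xi)|\le\min\{C,C_j\beta|\xi|^{-j}\}$ for every $j$. Summing gives $\|U\|_\infty\le C_j'\beta^{d/j}$ for all $j>d$ and $\beta\ge2$. If $k$ is analytic, the second bound becomes $C\beta e^{-|\xi|/C}$, and $\|U\|_\infty\le C\log^d\beta$. If $K$ has finite rank, then $U$ lies in a fixed finite-dimensional space, and $\|U\|_\infty\le C$. By (F1), $\lambda(\beta)\ge e^{-2\|U\|_\infty}$. Now apply Theorem~\ref{thm:particles} with $\beta=C\eps^{-1}\log(1/\eps)$.
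\end{proof}

\section{Auxiliary Lemmas}\label{sec:aux}

\begin{proof}[Proof of Lemma~\ref{lem:path}]
Existence follows from Schauder's fixed point theorem. Let $\pi$ and $\pi'$ be regularized equilibria at $\beta$ and $\beta'$. By Pinsker's inequality and Assumption~\ref{ass},
\[
\tfrac1n\|\pi-\pi'\|^2\le\langle\log\pi-\log\pi',\pi-\pi'\rangle\le(\beta'-\beta)\langle K\pi',\pi-\pi'\rangle .
\]
This proves uniqueness and the first bound in (a). It follows that $\|\beta K\pi-\beta'K\pi'\|_\infty\le C(1+\beta)|\beta-\beta'|$, and (F1) gives the second bound.

For (b), write $\pi_\beta=e^{-\beta V}/Z$ on $X_i$, with $V=K\pi_\beta-\min_{X_i}K\pi_\beta$. Since $V$ is $C$-Lipschitz, $Z\ge(2+\beta)^{-d}/C$. The inequality $\int_{X_i}\pi_\beta\log\pi_\beta\ge0$ then gives $\beta\int V\dd\pi_\beta\le-\log Z\le C\log(2+\beta)$.

The first bound in (c) follows from (F1). For the second, any sequence $\beta\to\infty$ has a subsequence along which $\pi_\beta$ converges weakly. By (b), the limit $\gamma_*$ is a Nash equilibrium, and $K\pi_\beta\to K\gamma_*$ uniformly. By (F1) and (F2), $-\beta^{-1}\log\lambda(\beta)\to\max_i\depth(K\gamma_*|_{X_i})\le c_*$ along the subsequence.
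\end{proof}

Statements like the next one appear in weak KAM theory; see \cite{FFR}. The proof is the usual proof of Sard's theorem.

\begin{lemma}\label{lem:sard}
Let $V$ be smooth on a torus. Let $R$ be a Lipschitz function whose local Lipschitz constant at each point $x$ is at most $C|\nabla V(x)|$. Then $R(\Crit V)$ has Lebesgue measure zero.
\end{lemma}

\begin{proof}
We show by induction on $j$ that $R(\mathcal M\cap\Crit V)$ is null for every smooth $j$-dimensional submanifold $\mathcal M$. This is clear for $j=0$. Let $F$ be the restriction of the vector-valued function $\nabla V$ to $\mathcal M$. By the implicit function theorem, the zeros of $F$ of finite order lie in countably many hypersurfaces of $\mathcal M$. The induction hypothesis applies to them.

Now work in a compact coordinate cube of $\mathcal M$. If $F$ vanishes to infinite order at $x$, then $|F(y)|\le C|y-x|^j$, uniformly in such $x$. Hence $|R(y)-R(x)|\le C|y-x|^{j+1}$. Covering these points by $O(\ell^{-j})$ cubes of side $\ell$ shows that their image has measure $O(\ell)$. Let $\ell\to0$.
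\end{proof}

\end{document}
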